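\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vect}[1]{\boldsymbol{#1}}

\title{Laughlin's state on thick cylinders:\\
a short proof of periodicity, with exponential clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Jansen: on a cylinder of any fixed
radius, the correlation functions of Laughlin's state at filling factor $1/p$ have a unique
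bulk limit, and the smallest axial period of the limit is $p$ orbital spacings. Fermions and
bosons are treated together. The main step is to show, by one application of Cauchy's estimate
and the analytic Fredholm theorem, that the generating function of the normalization constants
is meromorphic. The proof also shows that convergence and clustering are exponentially fast
at every radius.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns Laughlin's wave function~\cite{lau83} at filling factor $1/p$ on a
cylinder, when the number of particles grows and the radius stays fixed. The one-particle
orbitals form a chain along the axis. In the bulk the state repeats itself every $p$ orbitals
and no sooner, so that for $p\geq 2$ it breaks the translational symmetry of the chain.

For fermions on thin cylinders this was proved by Jansen, Lieb and Seiler~\cite{jls}. Using a
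product rule for powers of the Vandermonde determinant~\cite{fgil}, they cut the occupation
number configurations into blocks that form a renewal process. The difficulty is to show that
the blocks are short. Jansen~\cite{jansen} extended the result to all radii and to bosons. She
showed that the mean block length is finite by a Peierls argument for the associated Coulomb
gas, adapted from Aizenman, Jansen and Jung~\cite{ajj}. Her proof also needs tail bounds on the
particle excess, a decomposition into quasi-states, and the symmetry breaking theorem
of~\cite{ajj}. It gives no rate of convergence, and exponential clustering on thick cylinders
is stated in~\cite{jansen} as an open question.

A second line of work writes Laughlin's function as a correlation function of vertex
operators~\cite{mr}, and hence as a matrix product state of infinite bond
dimension~\cite{zm,erb}. Schraven and Warzel~\cite{sw} made this representation rigorous and
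used it to estimate the weights of the blocks. They obtain exponential clustering, also for
states of lower density, provided that the cylinder is thin enough.

Our observation is that the matrices do not have to be small. It is enough that the matrix
which inserts a particle is \emph{compact}, and this holds at every radius. The generating
function of the norms $\|\Psi_N\|^2$ is then meromorphic in the whole plane. A meromorphic
power series with non-negative coefficients blows up at its radius of convergence, and this
forces the block lengths to have exponential tails.

Exponential tails shorten the rest of the proof as well. Moment bounds for bosons are
immediate, because a site cannot hold more particles than its block. A single clustering
estimate gives both the thermodynamic limit and its independence of the domain of integration.
The smallest period is read off from the center of mass of the particles in a long window. We
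use no Coulomb gas estimates and no quasi-states, and we quote no result about Laughlin's
function. The main outside tool is the analytic Fredholm theorem.

Several ingredients are borrowed, although we prove them here. The matrix product is a rescaled
form of the one in~\cite{zm,erb,sw}. The renewal structure, its use for clustering, and the
Gaussian deconvolution in Sect.~\ref{sec:symbreak} come from~\cite{jls}. From~\cite{jansen} we
take the treatment of the domain of integration by a diagonal operator and Jensen's inequality,
and the positivity argument for observables that change the momentum. Compact transfer
operators were used for one-dimensional jellium by Kunz~\cite{kunz}. The observable that detects
the period is the twist operator of Lieb, Schultz and Mattis~\cite{lsm}, and the principle that
bounded charge fluctuations break translational symmetry is that of Aizenman, Goldstein and
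Lebowitz~\cite{agl}. The meromorphy, and the exponential bounds at all radii, are new to the
best of our knowledge.

Sect.~\ref{sec:results} states the theorems, and Sect.~\ref{sec:lattice} derives the matrix
product. Sect.~\ref{sec:renewal} shows that blocks are short. The theorems are deduced in
Sect.~\ref{sec:correlations}.

\section{Main results} \label{sec:results}

Fix $p\in\N$ and $R>0$. We take the magnetic length as the unit of length and put $\gamma=1/R$.
Points of the cylinder $\mathcal Z=\R\times[0,2\pi R]$ are written $z=x+\ii y$. Laughlin's
function is
\begin{equation*}
 \Psi_N(z_1,\ldots,z_N)=\kappa_N\prod_{1\leq i<j\leq N}
 \bigl(e^{\gamma z_j}-e^{\gamma z_i}\bigr)^p\,\exp\Bigl(-\frac12\sum_{j=1}^N x_j^2\Bigr),
\end{equation*}
with a constant $\kappa_N>0$ chosen below. It describes fermions for odd $p$ and bosons for even
$p$. For $\vect z,\vect z'\in\mathcal Z^n$ and a domain $\Lambda\subset\mathcal Z$, let
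\begin{equation*}
 \rho_n^{N,\Lambda}(\vect z;\vect z')=\frac{N!}{(N-n)!}\,\frac{1}{\|\Psi_N\|_\Lambda^2}
 \int_{\Lambda^{N-n}}\Psi_N(\vect z,\vect z'')\,\overline{\Psi_N(\vect z',\vect z'')}\,\dd\vect z'',
\end{equation*}
where $\|\cdot\|_\Lambda$ is the norm of $L^2(\Lambda^N)$. As in~\cite{jansen}, we fix $C\geq0$
and allow all domains
\begin{equation}\label{eq:domain}
 \Lambda=[a,b]\times[0,2\pi R],\qquad -\infty\leq a\leq C,\quad pN\gamma-C\leq b\leq\infty .
\end{equation}
The end points may depend on $N$. When we use Eq.~\eqref{eq:domain}, $N$ is assumed so large that
$pN\gamma\geq 2C+1$, which keeps $\Lambda$ from degenerating. A function $\rho_n$ is called
\emph{$p\gamma$-periodic} if it is invariant under the magnetic translation,
\begin{equation}\label{eq:periodic}
 \rho_n(\vect z;\vect z')=\rho_n(\vect z-p\gamma;\vect z'-p\gamma)\prod_{j=1}^n e^{\ii p\gamma(y_j-y_j')},
\end{equation}
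where the shift is applied to every coordinate.

Throughout, $K$, $K_n$ and $\eta$ are positive constants that may change from line to line. They
depend only on $p$, $\gamma$ and $C$, except that $K_n$ also depends on $n$.

\begin{theorem}[Thermodynamic limit]\label{thm:limit}
There is a unique family $(\rho_n)_{n\in\N}$ of $p\gamma$-periodic functions, independent of the
choice of domains~\eqref{eq:domain}, such that
\begin{equation*}
 \bigl|\rho_n^{N,\Lambda}(\vect z;\vect z')-\rho_n(\vect z;\vect z')\bigr|\leq K_n e^{-\eta d}
\end{equation*}
whenever $d\geq0$ and all $x_j,x_j'$ lie in $[d,pN\gamma-d]$.
\end{theorem}

\begin{theorem}[Symmetry breaking]\label{thm:symbreak}
For all sufficiently large $n$, the smallest period of $\vect z\mapsto\rho_n(\vect z;\vect z)$
in the axial direction is $p\gamma$.
\end{theorem}

\begin{theorem}[Exponential clustering]\label{thm:clustering}
Let $\vect z,\vect z'\in\mathcal Z^m$ and $\tilde{\vect z},\tilde{\vect z}'\in\mathcal Z^n$. If every
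point of $\vect z,\vect z'$ has distance at least $d$ from every point of
$\tilde{\vect z},\tilde{\vect z}'$, then for all $N\geq m+n$,
\begin{equation*}
 \bigl|\rho_{m+n}^{N,\mathcal Z}(\vect z,\tilde{\vect z};\vect z',\tilde{\vect z}')
 -\rho_m^{N,\mathcal Z}(\vect z;\vect z')\,\rho_n^{N,\mathcal Z}(\tilde{\vect z};\tilde{\vect z}')\bigr|
 \leq K_{m+n}e^{-\eta d}.
\end{equation*}
\end{theorem}

These are Theorems 2.1--2.3 of~\cite{jansen}, with $e^{-\eta d}$ in place of an unspecified
$\varepsilon(d)\to0$. Our constants are not explicit. Like~\cite{jansen}, we do not decide
whether $n=1$ suffices in Theorem~\ref{thm:symbreak}.

\section{Fermions and bosons on a lattice} \label{sec:lattice}

\paragraph{Occupation numbers}
The orbitals
\begin{equation*}
 \psi_k(z)=(2\pi^{3/2}R)^{-1/2}\exp\bigl(\ii k\gamma y-\tfrac12(x-k\gamma)^2\bigr),\qquad k\in\Z,
\end{equation*}
are orthonormal in $L^2(\mathcal Z)$, and
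\begin{equation}\label{eq:gauss}
 \sum_{k:\,|k\gamma-x|\geq d}|\psi_k(z)|\leq Ke^{-d}\qquad(d\geq0).
\end{equation}
We call $k$ a \emph{site}. Let $c_k^*,c_k$ be the creation and annihilation operators of $\psi_k$,
and $\hat\nu_k=c_k^*c_k$. For a configuration $\nu=(\nu_k)$ of $N$ particles, list the occupied
sites with multiplicity as $m_1\leq\cdots\leq m_N$, and set $\nu!=\prod_k\nu_k!$ and
$|\nu\ra=(\nu!)^{-1/2}c_{m_1}^*\cdots c_{m_N}^*|\text{vacuum}\ra$.

Put $Z_j=e^{\gamma z_j}$ and $q=e^{-\gamma^2/2}$. Let $v(\nu)$ be the coefficient of
$Z_1^{m_1}\cdots Z_N^{m_N}$ in $\prod_{i<j}(Z_j-Z_i)^p$. Since $e^{k\gamma z-x^2/2}$ is a
$k$-independent multiple of $q^{-k^2}\psi_k(z)$, we can choose $\kappa_N$ so that
\begin{equation}\label{eq:expansion}
 \Psi_N=\sum_\nu\frac{\phi(\nu)}{\sqrt{\nu!}}\,|\nu\ra,\qquad
 \phi(\nu)=v(\nu)\,q^{\sum_j(p^2(j-1)^2-m_j^2)}.
\end{equation}
Only sites in $[0,pN)$ occur. Define the \emph{heights}
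\begin{equation*}
 h_j=\sum_{i=1}^j\bigl(m_i-p(i-1)\bigr),\qquad 0\leq j\leq N .
\end{equation*}
Dividing by $\prod_jZ_j^{p(j-1)}$, we see that $v(\nu)$ is the coefficient of
$\prod_jZ_j^{h_j-h_{j-1}}$ in $\prod_{i<j}(1-Z_i/Z_j)^p$, which is a polynomial in the ratios
$Z_j/Z_{j+1}$. Hence $\phi(\nu)\neq0$ implies $h_N=0$ and $h_j\geq0$ for all $j$. When $h_N=0$,
summation by parts gives
\begin{equation}\label{eq:energy}
 \sum_{j=1}^N\bigl(p^2(j-1)^2-m_j^2\bigr)=\sum_{j=1}^{N-1}h_j\,(p+m_{j+1}-m_j).
\end{equation}

\paragraph{Correlation functions}
Let $C_N=\|\Psi_N\|_{\mathcal Z}^2$, $C_0=1$, and $\la A\ra_N=\la\Psi_N,A\Psi_N\ra/C_N$. The
$\psi_k$ remain orthogonal on $\Lambda$, with squared norms
\begin{equation*}
 w_k=\pi^{-1/2}\int_a^be^{-(x-k\gamma)^2}\,\dd x .
\end{equation*}
For vectors built from the sites in $[0,pN)$, integration over $\Lambda$ therefore amounts to
inserting $J=\prod_{0\leq k<pN}w_k^{\hat\nu_k}$ in the scalar product. Write
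$A_{\vect k\vect k'}=c^*_{k_1'}\cdots c^*_{k_n'}c_{k_n}\cdots c_{k_1}$. Expanding $\Psi_N$ in its
first $n$ variables and using $Jc_k=w_k^{-1}c_kJ$, we obtain
\begin{equation}\label{eq:rho}
 \rho_n^{N,\Lambda}(\vect z;\vect z')=\sum_{\vect k,\vect k'\in[0,pN)^n}
 \frac{\la A_{\vect k\vect k'}J\ra_N}{w_{k_1}\cdots w_{k_n}\la J\ra_N}
 \prod_{j=1}^n\psi_{k_j}(z_j)\overline{\psi_{k_j'}(z_j')}.
\end{equation}
For $\Lambda=\mathcal Z$ we have $w_k=1$ and $J=1$.

\paragraph{Matrix product}
Let $\mathcal Y$ be the set of multi-indices $\alpha=(\alpha_1,\alpha_2,\ldots)$ with finitely
many non-zero entries, and $|\alpha|=\sum_l l\alpha_l$. Note that
\begin{equation}\label{eq:euler}
 \sum_{\alpha\in\mathcal Y}\theta^{|\alpha|}=\prod_{l\geq1}(1-\theta^l)^{-1}<\infty\qquad(0<\theta<1).
\end{equation}
Fix $\eps>0$ with $1-\eps>q^{p/2}$, and define real numbers $V_{\alpha\beta}$ by the expansion
\begin{equation}\label{eq:V}
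 \exp\Bigl(-\frac p\eps\sum_{l\geq1}\frac{t_l}{l}\Bigr)\prod_{l\geq1}(t_l+\eps)^{\beta_l}
 =\sum_{\alpha\in\mathcal Y}V_{\alpha\beta}\,t^\alpha .
\end{equation}

\begin{lemma}\label{lem:V}
We have $|V_{\alpha\beta}|\leq\eps^{-p/\eps}(1-\eps)^{-|\alpha|}$. If $h_N=0$, then
\begin{equation}\label{eq:v}
 v(\nu)=\sum_{|\alpha^1|=h_1,\ldots,|\alpha^{N-1}|=h_{N-1}}
 V_{0\alpha^1}V_{\alpha^1\alpha^2}\cdots V_{\alpha^{N-1}0}.
\end{equation}
\end{lemma}

\begin{proof}
For $|t_l|\leq(1-\eps)^l$ we have $|t_l+\eps|\leq1$ and $\sum_l|t_l|/l\leq-\log\eps$, so the left
side of Eq.~\eqref{eq:V} is bounded by $\eps^{-p/\eps}$. The first claim is Cauchy's estimate,
applied in the finitely many variables that occur in $t^\alpha$, the others being set to zero.

For the second claim, let
\begin{equation*}
 S_j(\beta)=\prod_{i<i'\leq j}(1-Z_i/Z_{i'})^p\;\prod_{l\geq1}
 \Bigl(\eps\sum_{i\leq j}Z_i^l\Bigr)^{\beta_l},\qquad S_0(\beta)=\delta_{\beta0}.
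\end{equation*}
Substitute $t_l=\eps\sum_{i<j}(Z_i/Z_j)^l$ in Eq.~\eqref{eq:V}, as formal power series in the
ratios $Z_i/Z_{i+1}$. The exponential becomes $\prod_{i<j}(1-Z_i/Z_j)^p$. After multiplication
by $Z_j^{|\beta|}S_{j-1}(0)$, the identity reads
\begin{equation*}
 S_j(\beta)=\sum_\alpha S_{j-1}(\alpha)\,V_{\alpha\beta}\,Z_j^{|\beta|-|\alpha|}.
\end{equation*}
Iterate this, and take the coefficient of $\prod_jZ_j^{h_j-h_{j-1}}$ in $S_N(0)$.
\end{proof}

On $\ell^2(\Z\times\mathcal Y)$, let $\Omega$ be the basis vector with index $(0,0)$. Let $U$ and
$W$ be the matrices whose only non-zero entries are
\begin{align*}
 U_{(Q,\alpha),(Q+1,\alpha)}&=\tfrac12\,q^{|\alpha|},\\
 W_{(Q,\alpha),(Q-p,\beta)}&=2^p\,q^{p|\alpha|/2}\,V_{\alpha\beta}\,q^{p|\beta|/2}
 \qquad\text{for }Q=|\beta|-|\alpha| .
\end{align*}

\begin{prop}\label{prop:mps}
We have $\|U\|=1/2$, and $W$ is Hilbert--Schmidt. For $\nu\in\N_0^L$ with $\sum_k\nu_k=N$, the
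product $M(\nu)=W^{\nu_0}U\,W^{\nu_1}U\cdots W^{\nu_{L-1}}U$ satisfies
\begin{equation*}
 \la\Omega,M(\nu)\Omega\ra=\begin{cases}\phi(\nu),&L=pN,\\0,&L\neq pN.\end{cases}
\end{equation*}
\end{prop}

\begin{proof}
The operator $U$ is a weighted shift. Each pair $(\alpha,\beta)$ gives one entry of $W$, so by
Lemma~\ref{lem:V}, Eq.~\eqref{eq:euler} and the choice of $\eps$,
\begin{equation*}
 \|W\|_{\mathrm{HS}}^2\leq K\sum_{\alpha,\beta}
 \Bigl(\frac{q^p}{(1-\eps)^2}\Bigr)^{|\alpha|}q^{p|\beta|}<\infty .
\end{equation*}
Expand the matrix product as a sum over paths of indices $(Q,\alpha)$, read from left to right and
starting at $(0,0)$. The $j$-th factor $W$ is preceded by $m_j$ factors $U$ and $j-1$ factors $W$.
It is therefore entered with $Q=m_j-p(j-1)$ and left with $|\alpha|=h_j$. The path ends with
$Q=L-pN$ and $|\alpha|=h_N$, and we need both to vanish. In that case the powers of $2$ cancel and
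the entries of $V$ sum to Eq.~\eqref{eq:v}. The exponent of $q$ is $p\sum_jh_j$ from the factors
$W$, plus $\sum_jh_j(m_{j+1}-m_j)$ from the factors $U$. By Eq.~\eqref{eq:energy}, the result is
$\phi(\nu)$.
\end{proof}

\section{Renewal structure} \label{sec:renewal}

\subsection{Normalization constants}

We use the analytic Fredholm theorem~\cite[Theorem VI.14]{rs} in the following form. If
$\zeta\mapsto S(\zeta)$ is an entire function with values in the compact operators on a Hilbert
space, and $1-S(0)$ is invertible, then $(1-S(\zeta))^{-1}$ is meromorphic in $\C$.

\begin{prop}\label{prop:mero}
The series $\mathcal C(\zeta)=\sum_{N\geq0}C_N\zeta^N$ converges near $0$ and extends to a
meromorphic function on $\C$.
\end{prop}

\begin{proof}
Consider the transfer operator
\begin{equation*}
 T(\zeta)=e^{\zeta\,W\otimes W}(U\otimes U)=\sum_{j\geq0}\frac{\zeta^j}{j!}\,W^jU\otimes W^jU .
\end{equation*}
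By Prop.~\ref{prop:mps} and Eq.~\eqref{eq:expansion},
$\la\Omega\otimes\Omega,T(\zeta)^L\,\Omega\otimes\Omega\ra$ equals $C_N\zeta^N$ if $L=pN$, and $0$
if $p$ does not divide $L$. Since $\|T(0)\|=1/4$, we may sum over $L\geq0$ for small $\zeta$:
\begin{equation*}
 \mathcal C(\zeta)=\bigl\la\Omega\otimes\Omega,(1-T(\zeta))^{-1}\,\Omega\otimes\Omega\bigr\ra .
\end{equation*}
Now $1-T(\zeta)=(1-T(0))(1-S(\zeta))$ with $S(\zeta)=(1-T(0))^{-1}(T(\zeta)-T(0))$. The function
$S$ is entire and vanishes at $0$, and its values are compact because $W\otimes W$ is compact.
\end{proof}

\subsection{Renewal points and blocks}

Let $\nu^0$ be the configuration with one particle at each multiple of $p$ and none elsewhere. An
interval $[pi,pj)$, with integers $i\leq j$, is \emph{balanced} for $\nu$ if
\begin{equation*}
 \sum_{pi\leq k<pj}(\nu_k-\nu_k^0)=0\quad\text{and}\quad\sum_{pi\leq k<pj}k\,(\nu_k-\nu_k^0)=0 .
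\end{equation*}
Let $\Pi_{ij}$ project onto such configurations. For the configurations of $\Psi_N$, the interval
$[0,pN)$ is balanced. We call $i\in\{0,\ldots,N\}$ a \emph{renewal point} if $[0,pi)$ is balanced,
or equivalently if $[pi,pN)$ is. If $i<j$ are consecutive renewal points, $[pi,pj)$ is a
\emph{block}. Every block is balanced.

Suppose $\nu$ is the concatenation of $\nu'$ and $\nu''$, where $\nu'$ is balanced on $[0,pi)$. A
path through $M(\nu')$ that starts at $(0,0)$ ends with $Q=0$ and $|\alpha|=h_i=0$, that is, at
$(0,0)$. So $\phi(\nu)=\phi(\nu')\phi(\nu'')$ by Prop.~\ref{prop:mps}. Writing
$|\nu\ra=|\nu'\ra\otimes|\nu''\ra$ and applying this twice, we get the \emph{product rule}
\begin{equation}\label{eq:product}
 \Pi_{0i}\Pi_{jN}\Psi_N=\Psi_i\otimes\Psi_{j-i}\otimes\Psi_{N-j}\qquad(0\leq i\leq j\leq N),
\end{equation}
where $\Psi_0=1$. Let $\P_N(\nu)=\phi(\nu)^2/(\nu!\,C_N)$ be the law of the occupation numbers, and
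let $\lambda_k$ be the number of sites in the block that contains the site $k$.

\begin{prop}[Blocks are short]\label{prop:short}
There are $r,u>0$ such that the numbers $u_N=C_Nr^N$ satisfy
\begin{equation}\label{eq:u}
 |u_N-u|\leq Ke^{-\eta N},\qquad 1/K\leq u_N\leq K .
\end{equation}
Moreover, for all $N$, all $k\in[0,pN)$ and all $d\geq0$,
\begin{equation}\label{eq:tail}
 \P_N(\nu_k\geq d)\leq\P_N(\lambda_k\geq d)\leq Ke^{-\eta d}.
\end{equation}
\end{prop}

\begin{proof}
Let $f_N$ be the squared norm of the part of $\Psi_N$ in which $[0,pN)$ is a single block. Then
$0\leq f_N\leq C_N$ and $f_1=1$. Splitting off the first block gives
$C_N=\sum_{i=1}^Nf_iC_{N-i}$, so that
\begin{equation*}
 F(\zeta):=\sum_{N\geq1}f_N\zeta^N=1-1/\mathcal C(\zeta).
\end{equation*}
By Prop.~\ref{prop:mero}, $F$ has a radius of convergence $r_F>0$ and extends meromorphically to
$\C$. If $r_F<\infty$, there is a pole on the circle $|\zeta|=r_F$. Since
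$|F(\zeta)|\leq F(|\zeta|)$ inside this circle, $F$ is unbounded on $[0,r_F)$. If $r_F=\infty$,
the same is true because $F(\zeta)\geq\zeta$ for $\zeta\geq0$. In both cases $F(r)=1$ for some $r$
\emph{strictly smaller} than $r_F$, and therefore $f_Nr^N\leq Ke^{-\eta N}$.

We have $F'(r)>0$. Because $f_1>0$, we also have $\operatorname{Re}F(\zeta)<1$ for $|\zeta|\leq r$,
$\zeta\neq r$. Hence, in some disk of radius larger than $r$, the only singularity of
$\mathcal C=1/(1-F)$ is a simple pole at $r$. This gives the first bound in Eq.~\eqref{eq:u}, with
$u=1/(rF'(r))$. The second follows since every $u_N$ is positive.

By Eq.~\eqref{eq:product}, the probability that $[pi,pj)$ is a block equals
\begin{equation*}
 u_i\,f_{j-i}r^{j-i}\,u_{N-j}/u_N\leq Ke^{-\eta(j-i)}.
\end{equation*}
A given site lies in at most $l$ such intervals with $j-i=l$. Summing over $l\geq d/p$ bounds
$\P_N(\lambda_k\geq d)$. Finally, $\nu_k\leq\lambda_k$, because the block of $k$ holds
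$\lambda_k/p$ particles.
\end{proof}

\section{Correlation functions} \label{sec:correlations}

By a \emph{monomial of degree $n$} we mean a product, in any order, of at most $n$ factors $c_k$ or
$c_k^*$ and of any number of functions of finitely many occupation numbers, each bounded by $1$.
Its \emph{support} is the set of sites involved. In $\la\cdot\ra_N$, supports are taken inside
$[0,pN)$.

A monomial $A$ changes $\sum_k\nu_k$ and $\sum_kk\nu_k$ by fixed amounts $\Delta_0$ and $\Delta_1$.
We call it \emph{neutral} if both vanish; otherwise $\la A\ra_N=0$. A neutral monomial has an even
number of factors $c_k,c_k^*$. For fermions as for bosons, it therefore acts only on the factor in
Eq.~\eqref{eq:product} that contains its support, if there is one.

Distinct vectors $|\nu\ra$ are mapped by $A$ to orthogonal vectors, and $\|A|\nu\ra\|^2$ is at most
a product of $n$ or fewer factors $\nu_k+n$. By Eq.~\eqref{eq:tail} and H\"older's inequality,
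$\la A^*A\ra_N\leq K_n$, and the same holds for $A^*$. If $E$ is an event, identified with the
corresponding projection, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
 |\la EA\ra_N|+|\la AE\ra_N|\leq K_n\,\P_N(E)^{1/2}.
\end{equation}
In particular $|\la A\ra_N|\leq K_n$.

\subsection{Clustering}

\begin{prop}\label{prop:cluster}
Let $A,B$ be monomials of degree $n$. If the support of $A$ lies to the left of that of $B$, at
distance at least $d$, then
\begin{equation*}
 |\la AB\ra_N-\la A\ra_N\la B\ra_N|\leq K_ne^{-\eta d}.
\end{equation*}
\end{prop}

\begin{proof}
After adjusting the constants, we may assume that $A$ is supported in $[0,pl)$ and $B$ in
$[pl',pN)$, with $l'-l=3d$ and $d\in\N$. Let $I=\{l,\ldots,l+d\}$ and $I'=\{l'-d,\ldots,l'\}$. Let
$E$ and $E'$ be the events that $I$, respectively $I'$, contains no renewal point. By
Eq.~\eqref{eq:tail}, both have probability at most $Ke^{-\eta d}$.

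\emph{Case 1: $A$ and $B$ are neutral.} We decompose according to the first renewal point
$i\in I$ and the last renewal point $j\in I'$. Put
\begin{equation*}
 A_i=\Pi_{0i}\prod_{l\leq i'<i}(1-\Pi_{0i'})\,A,\qquad
 B_j=\Pi_{jN}\prod_{j<j'\leq l'}(1-\Pi_{j'N})\,B .
\end{equation*}
All these projections commute with $A$ and $B$. By Eq.~\eqref{eq:cs}, replacing $A$ by
$\sum_{i\in I}A_i$ and $B$ by $\sum_{j\in I'}B_j$ changes each of $\la A\ra_N$, $\la B\ra_N$ and
$\la AB\ra_N$ by at most $K_ne^{-\eta d}$.

The monomial $A_i=\Pi_{0i}A_i\Pi_{0i}$ is supported in $[0,pi)$, and $B_j=\Pi_{jN}B_j\Pi_{jN}$ is
supported in $[pj,pN)$. Let $a_i$ and $b_j$ be their normalized expectations in the first and last
factor of Eq.~\eqref{eq:product}. The product rule gives
\begin{gather*}
 \la A_i\ra_N=\frac{u_iu_{N-i}}{u_N}\,a_i,\qquad
 \la B_j\ra_N=\frac{u_ju_{N-j}}{u_N}\,b_j,\\
 \la A_iB_j\ra_N=\frac{u_iu_{j-i}u_{N-j}}{u_N}\,a_ib_j
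 =\frac{u_{j-i}\,u_N}{u_{N-i}\,u_j}\,\la A_i\ra_N\la B_j\ra_N .
\end{gather*}
All four indices in the last fraction are at least $d$, so it differs from $1$ by at most
$Ke^{-\eta d}$. It remains to sum over the $(d+1)^2$ pairs $(i,j)$.

\emph{Case 2: $A$ is not neutral.} Then $\la A\ra_N=0$, and we must bound $\la AB\ra_N$. Let
\begin{equation*}
 D_\nu(i)=\sum_{0\leq k<pi}(pi-k)(\nu_k^0-\nu_k).
\end{equation*}
This vanishes at renewal points. It is non-negative whenever $\phi(\nu)\neq0$: if $\nu$ has $j$
particles to the left of $pi$, then
\begin{equation*}
 D_\nu(i)=\sum_{j'\geq1}\bigl(pi-p(j'-1)\bigr)_+-\sum_{j'\leq j}(pi-m_{j'})\geq h_j\geq0 .
\end{equation*}
Suppose that $\phi(\nu')\phi(\nu)\la\nu'|AB|\nu\ra\neq0$. For $l\leq i\leq l'$,
\begin{equation*}
 D_{\nu'}(i)-D_\nu(i)=\Delta_1-pi\,\Delta_0,
\end{equation*}
where $\Delta_0,\Delta_1$ belong to $A$. This affine function of $i$ is not identically zero, so it
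has a strict, constant sign on $I$ or on $I'$, say on $I$. If the sign is positive, $\nu'$ has no
renewal point in $I$. If it is negative, $\nu$ has none. The alternative depends only on $A$, so
$\la AB\ra_N$ equals $\la EAB\ra_N$ or $\la ABE\ra_N$, and Eq.~\eqref{eq:cs} applies.

Finally, if $A$ is neutral and $B$ is not, then $\la AB\ra_N=\la B\ra_N=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clustering}]
Use Eq.~\eqref{eq:rho} with $J=1$. The coefficients are bounded, so we may assume that $d$ is large.
By Eq.~\eqref{eq:gauss}, we may also drop the terms in which some orbital is centered at an axial
distance more than $d/4$ from its argument. In each remaining term, the monomial of
$\rho_{m+n}^{N,\mathcal Z}$ is the product $AB$ of the monomials of $\rho_m^{N,\mathcal Z}$ and
$\rho_n^{N,\mathcal Z}$, and their supports have distance at least $(d/2-2\pi R)/\gamma$. If one
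support lies to the left of the other, Prop.~\ref{prop:cluster} applies.

If the supports interlace, cut the lattice between neighboring sites of their union that belong to
different supports. This splits $A$ and $B$ into well separated pieces. Applying
Prop.~\ref{prop:cluster} at each cut, we approximate both $\la AB\ra_N$ and $\la A\ra_N\la B\ra_N$
by the product of the expectations of all pieces, up to signs. The product is zero unless all pieces
are neutral. In that case they commute, and the two signs agree.

In both cases we conclude by summing over the sites, using Eq.~\eqref{eq:gauss} with $d=0$.
\end{proof}

\begin{cor}\label{cor:boundary}
Let $A$ be a monomial of degree $n$. Let $G$ and $G'$ be functions of the occupation numbers with
values in $[0,1]$, supported to the left and to the right of $A$ respectively, at distance at least
$d$. Then
\begin{equation*}
 |\la AGG'\ra_N-\la A\ra_N\la GG'\ra_N|\leq K_ne^{-\eta d}.
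\end{equation*}
\end{cor}

\begin{proof}
By Prop.~\ref{prop:cluster}, both terms are within $K_ne^{-\eta d}$ of
$\la G\ra_N\la A\ra_N\la G'\ra_N$.
\end{proof}

\subsection{Thermodynamic limit}

For integers $i<j$, let $\la\cdot\ra_{ij}$ be the state $\la\cdot\ra_{j-i}$ moved to the sites
$[pi,pj)$. Let $A$ be a monomial of degree $n$ whose support has distance at least $d$ from the
complement of this interval. For $i'\leq i$ and $j'\geq j$, put $G=\Pi_{i'i}$ and $G'=\Pi_{jj'}$.
By the product rule and Eq.~\eqref{eq:u},
\begin{equation}\label{eq:condition}
 \la AGG'\ra_{i'j'}=\la A\ra_{ij}\,\la GG'\ra_{i'j'},\qquad
 \la GG'\ra_{i'j'}=\frac{u_{i-i'}u_{j-i}u_{j'-j}}{u_{j'-i'}}\geq\frac1K .
\end{equation}
(If $A$ is not neutral, both sides of the first identity vanish.) Cor.~\ref{cor:boundary} now gives
$|\la A\ra_{ij}-\la A\ra_{i'j'}|\leq K_ne^{-\eta d}$. Hence $\la A\ra_{ij}$ has a limit $\la A\ra$
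as $i\to-\infty$ and $j\to\infty$ independently, and
\begin{equation}\label{eq:limit}
 |\la A\ra_{ij}-\la A\ra|\leq K_ne^{-\eta d}.
\end{equation}
The limit is invariant under shifts by $p$ sites. It inherits Prop.~\ref{prop:cluster} and the bound
$|\la A\ra|\leq K_n$. We define
\begin{equation}\label{eq:rhoinf}
 \rho_n(\vect z;\vect z')=\sum_{\vect k,\vect k'\in\Z^n}\la A_{\vect k\vect k'}\ra
 \prod_{j=1}^n\psi_{k_j}(z_j)\overline{\psi_{k_j'}(z_j')}.
\end{equation}
The series converges absolutely by Eq.~\eqref{eq:gauss}. It satisfies Eq.~\eqref{eq:periodic}
because $\psi_{k+p}(z)=e^{\ii p\gamma y}\psi_k(z-p\gamma)$.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The interval $[a,b]$ contains $[C,pN\gamma-C]$, which has length at least $1$. Hence, for
$0\leq k<pN$,
\begin{equation*}
 w_k\geq1/K,\qquad 0\leq1-w_k\leq K\bigl(e^{-k}+e^{-(pN-k)}\bigr).
\end{equation*}
In particular $\sum_k|\log w_k|\leq K$, and Jensen's inequality gives
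\begin{equation*}
 \la J\ra_N\geq\exp\Bigl(\sum_k\la\hat\nu_k\ra_N\log w_k\Bigr)\geq1/K .
\end{equation*}
Since $0\leq J\leq1$, the coefficients in Eq.~\eqref{eq:rho} are bounded by $K_n$.

Let $A=A_{\vect k\vect k'}$ be supported in $[2d,pN-2d)$. Let $G$ and $G'$ collect the factors of
$J$ with $k<d$ and with $k\geq pN-d$. Then
\begin{equation*}
 0\leq GG'-J\leq\sum_{d\leq k<pN-d}(1-w_k)\,\hat\nu_k ,
\end{equation*}
and so $\la(GG'-J)^2\ra_N\leq Ke^{-2d}$. By Cauchy--Schwarz, we may replace $J$ by $GG'$ in
$\la AJ\ra_N$ and in $\la J\ra_N$, at the cost of $K_ne^{-d}$. Cor.~\ref{cor:boundary},
Eq.~\eqref{eq:limit} and the bounds on $w_k$ and $\la J\ra_N$ then yield
\begin{equation*}
 \Bigl|\frac{\la AJ\ra_N}{w_{k_1}\cdots w_{k_n}\la J\ra_N}-\la A\ra\Bigr|\leq K_ne^{-\eta d}.
\end{equation*}

Now let all $x_j,x_j'$ lie in $[d,pN\gamma-d]$, and compare Eqs.~\eqref{eq:rho}
and~\eqref{eq:rhoinf}. The last estimate, with $d/(4\gamma)$ in place of $d$, handles the terms
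whose sites all lie in $[d/(2\gamma),pN-d/(2\gamma))$. By Eq.~\eqref{eq:gauss}, the other terms
contribute at most $K_ne^{-d/2}$. This proves the bound. Uniqueness follows because periodicity
lets us move any $\vect z,\vect z'$ to the middle of an arbitrarily long cylinder.
\end{proof}

\subsection{Symmetry breaking} \label{sec:symbreak}

We first show that the phase of the center of mass distinguishes the $p$ shifts of the limit state.
For $L\in p\N$ and $s\in\{0,\ldots,p-1\}$, let
\begin{equation*}
 X_s=\frac1L\sum_{k=0}^{L-1}k\,\hat\nu_{k-s}.
\end{equation*}

\begin{lemma}\label{lem:twist}
We have $\bigl|\la e^{2\pi\ii X_s}\ra-(-1)^{L/p-1}e^{2\pi\ii s/p}\bigr|\leq K/L$.
\end{lemma}

\begin{proof}
We work in a finite volume that contains the sites $-s$ and $L-s$, and prove a bound that is uniform
in the volume. Let $\xi(k)=\min\{\max\{k+s,0\},L\}/L$. Since $\xi$ takes integer values outside
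$[-s,L-s)$,
\begin{equation*}
 X_s(\nu)-X_s(\nu^0)\equiv\sum_k\xi(k)(\nu_k-\nu_k^0)\pmod 1 .
\end{equation*}
Split the sum into blocks. Blocks are balanced, so those on which $\xi$ is affine contribute zero.
Any other block contains $-s$ or $L-s$. If it has $\lambda$ sites, then $\nu$ and $\nu^0$ both have
$\lambda/p$ particles in it, and $\xi$ varies on it by at most $\lambda/L$. The sum is therefore at
most $(\lambda_{-s}^2+\lambda_{L-s}^2)/L$ in absolute value. By Eq.~\eqref{eq:tail}, this has
expectation at most $K/L$. Finally, $X_s(\nu^0)=s/p+(L/p-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symbreak}]
Let $g_n(\vect k)=\la A_{\vect k\vect k}\ra$. These are the factorial moments of the occupation
numbers. Let $H_n$ be the group of integers $s$ for which $g_n(\vect k+s)=g_n(\vect k)$ for all
$\vect k$, so that $p\Z\subset H_n\subset\Z$.

The sum $\sigma$ of $g_1$ over $p$ consecutive sites does not depend on their position. It is
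positive, because by Eq.~\eqref{eq:condition} the interval $[0,p)$ is a block with probability at
least $1/K$. By clustering,
\begin{equation*}
 \lim_{l\to\infty}\sum_{k=l}^{l+p-1}g_{n+1}(\vect k,k)=\sigma\,g_n(\vect k).
\end{equation*}
It follows that no $g_n$ vanishes identically and that $H_{n+1}\subset H_n$. There are only finitely
many groups between $p\Z$ and $\Z$, so for large $n$ the group $H_n$ equals $H=\bigcap_nH_n$.

Let $s\in H$ with $0\leq s<p$. Then $X_s$ and $X_0$ have the same moments in the limit state. For
fixed $L$, Eq.~\eqref{eq:tail} gives them an exponential moment that is bounded uniformly in the
volume. By the method of moments they have the same limit law, so
$\la e^{2\pi\ii X_s}\ra=\la e^{2\pi\ii X_0}\ra$. Letting $L\to\infty$ in Lemma~\ref{lem:twist}, we
find $s=0$. Thus $H_n=p\Z$ for large $n$.

It remains to return to the continuum. Integrating $\rho_n(\vect z;\vect z)$ over $y_1,\ldots,y_n$
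removes the terms with $\vect k\neq\vect k'$ from Eq.~\eqref{eq:rhoinf}. What is left is the
convolution of a Gaussian with the tempered measure
$\mu_n=\sum_{\vect k}g_n(\vect k)\,\delta_{\gamma\vect k}$. The Fourier transform of a Gaussian has
no zeros, so every axial period of $\rho_n(\vect z;\vect z)$ is a period of $\mu_n$. Since $\mu_n$
is non-zero and carried by $\gamma\Z^n$, such a period belongs to $\gamma H_n$, which is $p\gamma\Z$
for large $n$. Conversely, $p\gamma$ is a period by Eq.~\eqref{eq:periodic}.
\end{proof}

\end{document}
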